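# The Etingof–Kazhdan and little-disks solutions of Deligne's conjecture coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that Kontsevich's formality morphism is homotopic to Tamarkin's when the latter is built from the formality of the little disks operad and the Alekseev–Torossian associator. He left open the case of Tamarkin's original construction, which uses Etingof–Kazhdan quantization. We prove that, for every Drinfeld associator, the two constructions give homotopic operad maps $\mathsf{Ger}_\infty\to\mathsf{Br}$. This settles the open case. We also show that Tamarkin's original construction is a bijection from quantization functors of Lie bialgebras to formality maps of the braces operad.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $\mathsf{Ger}$ be the Gerstenhaber operad, $\mathsf{Br}$ the braces operad in the form used in [W16], and $\iota:A_\infty\to\mathsf{Br}$ the inclusion. Denote by $\mathcal F$ the set of homotopy classes of operad maps $\mathsf{Ger}_\infty\to\mathsf{Br}$ that induce the standard isomorphism $\mathsf{Ger}\cong H(\mathsf{Br})$.

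A class $f\in\mathcal F$ puts a $\mathsf{Ger}_\infty$-structure on Hochschild cochains. Tamarkin's argument then gives an $L_\infty$-quasi-isomorphism
$$\mathcal U(f):T_{\rm poly}\to D_{\rm poly}$$
from polynomial polyvector fields to polydifferential operators on $k^d$, well defined up to homotopy [T98, H, DP].

Tamarkin constructed elements of $\mathcal F$ in two ways.

- The original construction [T98, H] attaches a class $\tau_Q$ to a quantization functor $Q$ of Lie bialgebras. It is applied to the Etingof–Kazhdan functor $\mathrm{EK}_\Phi$ of a Drinfeld associator $\Phi$.
- The second attaches a class $f_\Phi$ to $\Phi$. It combines the formality of the little disks operad [T03] with the Kontsevich–Soibelman equivalence [KS].

### Previously known results

Willwacher [W16, Theorems 1 and 2], using [SW], proved that $\mathcal U(f_{\Phi_{AT}})$ is homotopic to Kontsevich's morphism [K], where $\Phi_{AT}$ is the Alekseev–Torossian associator. He also extended Kontsevich's morphism to a $\mathsf{Ger}_\infty$-morphism for a structure in the class $f_{\Phi_{AT}}$. The remark following his Theorem 1 states that the answer for Tamarkin's original construction is unknown.

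Later work studied each construction separately. The set $\mathcal F$ is a torsor under the Grothendieck–Teichmüller group $GRT_1$ [W15], and the maps $\Phi\mapsto f_\Phi$ and $f\mapsto\mathcal U(f)$ are equivariant [W15, DP]. Tamarkin [T07] built another quantization of Lie bialgebras from $f_\Phi$ and showed that it distinguishes associators. Merkulov and Willwacher [MW] proved that universal quantizations up to homotopy form a Grothendieck–Teichmüller torsor, and so can be identified with associators. To my knowledge, $\tau_{\mathrm{EK}_\Phi}$ has not been compared with $f_\Phi$ for any $\Phi$.

### New results

**Theorem A.** *For every Drinfeld associator $\Phi$ over $k$, we have $\tau_{\mathrm{EK}_\Phi}=f_\Phi$ in $\mathcal F$. In particular, Tamarkin's two formality morphisms attached to $\Phi$ are homotopic.*

**Theorem B.** *Let $k=\mathbb R$, and give $D_{\rm poly}$ Tamarkin's original $\mathsf{Ger}_\infty$-structure, built from $\mathrm{EK}_{\Phi_{AT}}$. Then Kontsevich's morphism extends to a $\mathsf{Ger}_\infty$-morphism $T_{\rm poly}\to D_{\rm poly}$. It is homotopic to Tamarkin's original $L_\infty$-morphism.*

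**Theorem C.** *The map $Q\mapsto\tau_Q$ is a bijection from isomorphism classes of quantization functors to $\mathcal F$, with inverse $f_\Phi\mapsto\mathrm{EK}_\Phi$. Moreover, a quantization functor is determined up to isomorphism by its coproduct.*

Theorem C refines the classification in [MW]. Every $Q$ is isomorphic to $\mathrm{EK}_\Phi$ for exactly one $\Phi$, namely the one with $f_\Phi=\tau_Q$.

**Signs.** Reversing the orientation convention in the plane, or applying Etingof–Kazhdan quantization to the dual bialgebra, replaces $\Phi(x,y)$ by $\overline\Phi=\Phi(-x,-y)$. Conventions are fixed below. They do not affect Theorem B, because $\Phi_{AT}$ is even [AT, SW].

### Method and quoted results

In §3 we attach to $\Phi$ a map $a_\Phi:A_\infty\to\mathsf{Ger}$ and show that $f_\Phi$ is the only $f\in\mathcal F$ with $f\circ a_\Phi=\iota$. The idea that $E_1\to E_2$ detects automorphisms of $E_2$ comes from the algebraic Cerf lemma of Turchin and Willwacher [TW]. We prove the form we need directly.

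The main step is §4. There we show that $a_\Phi$ carries the Chevalley–Eilenberg algebra of a Lie bialgebra to the cobar construction of its quantization. The use of coinduced modules and coinvariants follows [EK2] and Ševera [Se].

Besides standard operadic homotopy theory [LV], we rely on three results.

**(I)** The map $\Phi\mapsto f_\Phi$ is an equivariant map of $GRT_1$-torsors, hence a bijection from associators to $\mathcal F$ ([W15, Theorem 1.2], [DP, §§3–4]).

**(II)** The functor $\mathrm{EK}_\Phi$ comes with a monoidal functor from the Drinfeld category of $\Phi$ to Drinfeld–Yetter modules over the quantum group. All these data are given by universal formulas ([EK2], [EK6, Theorem 4.1], [ATL, §§2, 6]). The precise form used is stated in §2.2.

**(III)** Kontsevich's morphism extends to a $\mathsf{Ger}_\infty$-morphism for some representative of $f_{\Phi_{AT}}$ ([W16, §10], [SW]). Two $L_\infty$-morphisms $T_{\rm poly}\to D_{\rm poly}$ with the Hochschild–Kostant–Rosenberg linear term are homotopic if both extend to $\mathsf{Ger}_\infty$-morphisms for the same map $\mathsf{Ger}_\infty\to\mathsf{Br}$ [DP, §2]. These two facts are used only for Theorem B.

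## 2. Preliminaries

### 2.1. Right modules

Operads are cohomologically graded dg operads with $P(0)=0$ and $P(1)=k$. Homotopy classes are composed in the homotopy category, where we identify $\mathsf{Ger}_\infty$ with $\mathsf{Ger}$. We regard $A_\infty$ as a nonsymmetric operad when convenient.

Suppose each $P(n)$ is finite-dimensional. Let $\mathcal C_P$ be the symmetric monoidal category of dg right $P$-modules that are finite-dimensional in each arity. Its unit $\mathbf 1$ is $k$ in arity zero. Call an object *positive* if it vanishes in arity zero.

The module $V=P$ satisfies $\underline{\mathrm{Hom}}(V^{\otimes n},Y)=Y(n)$. Thus an operad map $\alpha:O\to P$ is the same as an $O$-algebra structure on $V$. We denote this algebra by $V_\alpha$.

Two positive $O$-algebras are *equivalent*, written $\simeq$, if a zigzag of quasi-isomorphisms joins them. Equivalence is preserved by pullback along operad maps. For $O=A_\infty$ or $\mathsf{Ger}_\infty$, an $\infty$-quasi-isomorphism gives an equivalence by bar–cobar rectification.

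**Lemma 1.** *Let $O=A_\infty$ or $\mathsf{Ger}_\infty$. Suppose $\alpha,\beta:O\to P$ send the product to the same nonzero class in $H(P(2))$. The following are equivalent:*

1. *$\alpha$ and $\beta$ are homotopic;*
2. *there is an $\infty$-morphism $V_\alpha\rightsquigarrow V_\beta$ whose linear term is the identity;*
3. *$V_\alpha\simeq V_\beta$.*

*Proof.* Conditions 1 and 2 both express gauge equivalence in the convolution Lie algebra [DSV], and 2 implies 3.

Assume 3. The $\infty$-morphisms $V_\alpha\rightsquigarrow Y$ are the Maurer–Cartan elements of the convolution $L_\infty$-algebra $\prod_n\mathrm{Hom}_{S_n}(O^\vee(n),Y(n))$, where $O^\vee$ is the Koszul dual cooperad. A quasi-isomorphism $Y\to Z$ induces a quasi-isomorphism of these algebras that is filtered by arity. It therefore induces a bijection on homotopy classes of $\infty$-morphisms [DR].

Transport the identity of $V_\alpha$ along the zigzag. We obtain $V_\alpha\rightsquigarrow V_\beta$ whose linear term is a nonzero $\lambda\in P(1)=k$. Compatibility with the product gives $\lambda=\lambda^2$, so $\lambda=1$. ∎

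### 2.2. Universal formulas

Let $\mathfrak g$ be a Lie bialgebra. We use elements and dual bases as in the finite-dimensional case: the cobracket is $\delta x=x'\otimes x''$, and a coaction is $\pi^*y=e_a\otimes e^ay$. Each formula abbreviates a composite of structure maps, so it makes sense in $\mathcal C_P$.

A *Drinfeld–Yetter module* is a $\mathfrak g$-module $Y$ with a map $\pi^*:Y\to\mathfrak g\otimes Y$ such that
$$\delta(e_c)\otimes e^cy=e_a\otimes e_b\otimes(e^ae^b-e^be^a)y,\tag{1}$$
$$\pi^*(xy)=e_a\otimes xe^ay+[x,e_a]\otimes e^ay-x'\otimes x''y.\tag{2}$$
These modules form a symmetric monoidal category $\mathrm{DY}$ with infinitesimal braiding $t=e_a\otimes e^a+e^a\otimes e_a$. The Drinfeld category $\mathrm{DY}^\Phi$ has the same tensor product, with associativity constraint
$$\Phi(t_{12},t_{23}):(Y_1\otimes Y_2)\otimes Y_3\to Y_1\otimes(Y_2\otimes Y_3).$$
Associators are normalized so that the braiding is the flip times $e^{t/2}$.

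By (2) and the cocycle identity, every composite of structure maps is a linear combination of *normally ordered* ones. These consist of cobrackets and coactions, then a permutation, then brackets and actions. Define the *width* of a composite by
$$\#\{\mathfrak g\text{-inputs}\}+\#\{\text{cobrackets, coactions}\}=\#\{\mathfrak g\text{-outputs}\}+\#\{\text{brackets, actions}\}.$$
It is the number of $\mathfrak g$-factors in the middle of the normally ordered form. The operations $\mathfrak g^{\otimes p}\to\mathfrak g^{\otimes q}$ of width $N$ form the space [E]
$$\bigl(\mathsf{Lie}^{\otimes q}(N)\otimes\mathsf{Lie}^{\otimes p}(N)\bigr)_{S_N}.\tag{3}$$

A *universal formula* is a formal sum of composites, finite in each width. If $\mathfrak g\in\mathcal C_P$ is positive, an operation of width $N$ vanishes in arities below $N$. Hence all universal formulas, including $\Phi(t_{12},t_{23})$, converge without a deformation parameter.

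**Definition.** A *quantization functor* $Q$ is a bialgebra structure $(\mu,\Delta)$ on $Q(\mathfrak g)=S(\mathfrak g)$, given by universal formulas, with the following properties.

- The unit, the counit, and the terms with neither brackets nor cobrackets are the usual ones on $S(\mathfrak g)$.
- The width-two parts of $\mu-\mu^{op}:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ and $\Delta-\Delta^{op}:\mathfrak g\to\mathfrak g\otimes\mathfrak g$ are the bracket and the cobracket.

An *isomorphism* of quantization functors is a bialgebra isomorphism given by a universal formula.

**Definition.** $Q$ is *$\Phi$-compatible* if there are universal formulas
$$\rho:Y\to S(\mathfrak g)\otimes Y,\qquad J:Y\otimes Z\to Y\otimes Z$$
that make $FY=(Y,\rho)$ a monoidal functor from $\mathrm{DY}^\Phi$ to left $Q(\mathfrak g)$-comodules. We require that $J$ is the identity plus terms of positive width, and that the component of $\rho$ in $\mathfrak g\otimes Y$ is $-\pi^*$ plus terms of width at least two.

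We use (II) in the following form: **$\mathrm{EK}_\Phi$ is $\Phi$-compatible.** To match the references, set $\hbar=1$; its exponent only counts cobrackets and coactions. The coaction there is $y\mapsto R(1\otimes y)=1\otimes y+\pi^*y+\cdots$. It is a right coaction, multiplicative for the opposite product, and composing it with the antipode gives our $\rho$.

### 2.3. Dequantization

A bialgebra $H=\mathbf 1\oplus\overline H$ in $\mathcal C_P$ is *connected* if $\overline H$ is positive. The next lemma is the dequantization theorem of [EK2], proved by the method of Enriquez and Etingof [EE].

**Lemma 2.** *Any quantization functor is an equivalence from positive Lie bialgebras to connected bialgebras in $\mathcal C_P$, with inverse given by universal formulas. The primitives of $Q(\mathfrak g)$ are $\ker\delta$. Ignoring differentials, $\mathfrak g$ is a cofree Lie coalgebra if and only if $Q(\mathfrak g)$ is a cofree coalgebra.*

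*Proof.* Bialgebra operations $\overline H^{\otimes p}\to\overline H^{\otimes q}$ can also be normally ordered: reduced coproducts into $\overline H^{\otimes N}$, then a permutation, then products. Those with a given $N$ are parametrized by
$$\bigl(\mathsf{Ass}^{\otimes q}(N)\otimes\mathsf{Ass}^{\otimes p}(N)\bigr)_{S_N}.$$
Substituting $H=Q(\mathfrak g)$ gives a Lie bialgebra formula of width at least $N$. Its width-$N$ part passes through $\mathfrak g^{\otimes N}\subset\overline H^{\otimes N}$, and uses only the bracket-free part of $\Delta$ and the cobracket-free part of $\mu$.

For any Lie algebra $\mathfrak l$, the cobracket-free part of $\mu$ is an associative product on $S(\mathfrak l)$. Its leading term is the usual product, and its commutator on $\mathfrak l$ is the bracket. By the PBW theorem it induces an isomorphism $U(\mathfrak l)\to S(\mathfrak l)$. For free $\mathfrak l$ this is an isomorphism $\mathsf{Ass}\to\mathsf{Com}\circ\mathsf{Lie}$. The transposed argument applies to $\Delta$.

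By (3), substitution is therefore bijective on associated graded spaces for the width filtration, and hence on formal sums. So the projector $S(\mathfrak g)\to\mathfrak g$, the bracket, the cobracket, and the identification of $H$ with $S(\mathfrak g)$ are all expressed by bialgebra formulas. The identities among them hold in every connected bialgebra. These formulas define the inverse functor.

A normally ordered formula with one input $x\in\ker\delta$ and width at least two vanishes, so $x$ is primitive. Conversely, a primitive element is killed by every one-input bialgebra operation with $N\geq2$. By the bijection just proved, it is killed by the projections to $S^j(\mathfrak g)$ for $j\ge2$, and then by $\delta$.

Finally put $W=\ker\delta$. A retraction of $\mathfrak g$ onto $W$ gives one of $Q(\mathfrak g)$, and conversely. The induced maps $\mathfrak g\to\mathsf{Lie}^c(W)$ and $Q(\mathfrak g)\to T^c(W)$ are injective on primitives, hence injective. Since $T^c(W)\cong S(\mathsf{Lie}^c W)$, a dimension count in each arity shows that one is bijective exactly when the other is. ∎

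### 2.4. The class $\tau_Q$

We recall the dictionary in [H]. A dg Lie bialgebra structure on the cofree Lie coalgebra $\mathsf{Lie}^c(V[1])$ is a $\mathsf{Ger}_\infty$-structure on $V$ whose operations on three or more Lie words vanish. Morphisms of such Lie bialgebras are the $\infty$-morphisms whose components on two or more Lie words vanish. For a strict Gerstenhaber algebra $A$, this Lie bialgebra is the Harrison complex $\mathrm{Harr}(A)$.

For $V=\mathsf{Br}\in\mathcal C_{\mathsf{Br}}$, the bar construction $BV=T^c(V[1])$ is a connected dg bialgebra. By Lemma 2, $Q^{-1}(BV)\cong\mathsf{Lie}^c(V[1])$. The resulting $\mathsf{Ger}_\infty$-structure on $V$ is Tamarkin's map
$$\tau_Q:\mathsf{Ger}_\infty\to\mathsf{Br}.$$
In arity two only terms of width at most two contribute, and these are fixed by the definition of a quantization functor. They give the symmetrized cup product and the Gerstenhaber bracket, so $\tau_Q\in\mathcal F$. Isomorphic functors give the same class by Lemma 1. The variant of this construction in [T98] is treated in §5.

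Write $\Omega^+H$ for the nonunital cobar construction of a connected coalgebra. The cobar construction of a Lie coalgebra is $\Lambda^+\mathfrak g=S^+(\mathfrak g[-1])$, with differential $d_{\mathfrak g}+\partial$, where
$$\partial x=\tfrac12x'\wedge x''.$$
Associative bar and cobar signs are chosen compatibly with this formula. If $\mathfrak g$ is a Lie bialgebra, the Schouten bracket makes $\Lambda^+\mathfrak g$ a dg Gerstenhaber algebra. The generators of $\mathsf{Ger}$ act by
$$m(\xi,\zeta)=\xi\wedge\zeta,\qquad b(\xi,\zeta)=(-1)^{|\xi|-1}[\xi,\zeta].$$

The following fact is standard; compare [T07, Sa].

**Lemma 3.** *For positive $\mathfrak g$, the bar–cobar unit $\eta:\mathfrak g\to\mathrm{Harr}(\Lambda^+\mathfrak g)$ is a morphism of dg Lie bialgebras. If $\mathfrak g=\mathsf{Lie}^c(V[1])$, it defines a $\mathsf{Ger}_\infty$-quasi-isomorphism $V\rightsquigarrow\Lambda^+\mathfrak g$.*

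*Proof.* The difference $\eta[x,y]-[\eta x,\eta y]$ projects to zero on the cogenerators. By the cocycle identity and induction on arity, its cobracket also vanishes. Hence it is zero. The linear term $V\to\Lambda^+\mathsf{Lie}^c(V[1])$ is a quasi-isomorphism by Koszul duality of $\mathsf{Com}$ and $\mathsf{Lie}$. ∎

## 3. A characterization of $f_\Phi$

### 3.1. The map $a_\Phi$

Let $\mathfrak t_n$ be the Drinfeld–Kohno Lie algebra, with generators $t_{ij}$ of weight one. The algebras $U(n)=U(\mathfrak t_n)$ form an operad under cabling and insertion. Throughout this section we complete with respect to weight.

A *$\mathfrak t$-operad* is a dg operad $E$ with right $U(n)$-actions on the complexes $E(n)$, compatible with permutations, such that
$$(xu)\circ_i(yv)=(x\circ_iy)(u\circ_iv).$$
The coinvariants $E_{\mathfrak t}(n)=E(n)\otimes_{U(n)}k$ form an operad.

For bracketings $p,q$ of the word $1\cdots n$, let $\Phi_{p\leftarrow q}\in\exp(\mathfrak t_n)$ be the reassociation defined by $\Phi$. Let $s_n$ be the left-normed bracketing. By the pentagon equation, the formula
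$$x\circ_i^\Phi y=(x\circ_iy)\,\Phi_{s_r\circ_is_n\leftarrow s_{r+n-1}}\qquad(x\in E(r),\ y\in E(n))$$
defines a nonsymmetric operad $E^\Phi$. The projection $E^\Phi\to E_{\mathfrak t}$ is a map of nonsymmetric operads.

For example, the endomorphism operad of a complex in $\mathrm{DY}$ is a $\mathfrak t$-operad under precomposition. Its twist is the endomorphism operad of the same complex in $\mathrm{DY}^\Phi$.

We need three more $\mathfrak t$-operads,
$$\mathsf K\subset\mathsf{CE}\to\mathsf{Bar}.$$
Here $\mathsf{CE}(n)=\Lambda\mathfrak t_n\otimes U(n)$ is the Chevalley–Eilenberg resolution of the trivial right module, with $d(x\otimes1)=1\otimes x$ for $x\in\mathfrak t_n$. It maps by antisymmetrization to the normalized bar resolution $\mathsf{Bar}(n)$. Their coinvariants are the chain complexes $C(\mathfrak t_n)$ and $B(U(n))$.

Tamarkin's quasi-isomorphism $\mathsf{Ger}\to C(\mathfrak t)$ sends $m\mapsto1$ and $b\mapsto t_{12}$ [T03]. Put
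$$\mathsf K(n)=\mathsf{Ger}(n)\otimes U(n)\subset\mathsf{CE}(n).$$
This suboperad is closed under the differential, which is determined by
$$dm=0,\qquad db=m\,t_{12}.\tag{4}$$
Filtering by the weight in $U(n)$ shows that $\mathsf K\to\mathsf{CE}$ is a quasi-isomorphism. Also $\mathsf K_{\mathfrak t}=\mathsf{Ger}$.

For each of these three operads $E$, the complex $E(n)$ is $k$ in weight zero and is acyclic in positive weights. Hence $A_\infty\to\mathsf{As}$ lifts, uniquely up to homotopy, to a map $\alpha:A_\infty\to E^\Phi$. Projecting to coinvariants gives maps $\bar\alpha$ from $A_\infty$ to $\mathsf{Ger}$, $C(\mathfrak t)$ and $B(U)$. By uniqueness, they correspond up to homotopy. We denote the first by
$$a_\Phi:A_\infty\xrightarrow{\ \alpha\ }\mathsf K^\Phi\longrightarrow\mathsf{Ger}.$$

### 3.2. Restriction of $f_\Phi$

The class $f_\Phi$ is defined by the zigzag
$$\mathsf{Ger}\to C(\mathfrak t)\to B(U)\xleftarrow{\ \Phi\ }C(N\mathsf{PaB})\simeq C(\mathsf{FM}_2)\simeq\mathsf{Br}.$$
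Here $N\mathsf{PaB}$ is the nerve of the operad of parenthesized braids, $\mathsf{FM}_2$ is the Fulton–MacPherson operad, and the last equivalence is that of Kontsevich and Soibelman. We orient the plane so that the zigzag induces the standard isomorphism on cohomology.

**Proposition 4.** *We have $f_\Phi\circ a_\Phi=\iota$.*

*Proof.* The Kontsevich–Soibelman equivalence carries $\iota$ to the standard map $A_\infty\to C(\mathsf{FM}_1)\to C(\mathsf{FM}_2)$; see the example ending [W16, §6.3].

The middle equivalence comes from $\mathrm{Sing}\,\mathsf{FM}_2\to N\Pi_1(\mathsf{FM}_2)\leftarrow N\mathsf{PaB}$. It restricts to an equivalence between the ordered components of $\mathsf{FM}_1$ and $N\mathsf{Pa}$, where $\mathsf{Pa}(n)$ is the contractible groupoid of bracketings of $1\cdots n$. Thus $\iota$ corresponds to
$$A_\infty\to C(N\mathsf{Pa})\xrightarrow{\ \Phi\ }B(U),$$
where the first map lifts $A_\infty\to\mathsf{As}$. The second map lifts to $\mathsf{Bar}^\Phi$ by
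$$(p_0\leftarrow\cdots\leftarrow p_j)\longmapsto[\Phi_{p_0\leftarrow p_1}|\cdots|\Phi_{p_{j-1}\leftarrow p_j}]\,\Phi_{p_j\leftarrow s_n}.$$
This lift is simplicial. It respects compositions because
$$\Phi_{p\circ_iq\leftarrow s_{r+n-1}}=(\Phi_{p\leftarrow s_r}\circ_i\Phi_{q\leftarrow s_n})\,\Phi_{s_r\circ_is_n\leftarrow s_{r+n-1}}.$$
So the composite $A_\infty\to B(U)$ is one of the maps $\bar\alpha$ that represent $a_\Phi$. ∎

### 3.3. Rigidity

**Proposition 5.** *If $a_\Phi$ and $a_{\Phi'}$ are homotopic, then $\Phi=\Phi'$.*

*Proof.* Suppose $\Phi'=\Phi+\psi+(\text{higher weight})$, with $\psi\ne0$ of weight $w$. Both associators are group-like, so $\psi\in\mathfrak t_3$. All associators agree through weight two, so $w\geq3$. The pentagon equation gives $d_H\psi=0$, where $d_H$ is the differential of the cosimplicial vector space $\mathfrak t_\bullet$. Its cofaces add or double a strand, and its codegeneracies delete a strand.

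Maps $A_\infty\to C(\mathfrak t)$ are Maurer–Cartan elements of the convolution Lie algebra
$$L=\prod_{n\geq2}C(\mathfrak t_n)[1-n],$$
in which $\Lambda^j\mathfrak t_n$ has degree $n-1-j$. The weight-zero part of $\bar\alpha$ is $m$, and twisting by $m$ gives the differential $d_0=d_{CE}\pm d_H$.

*Step 1: In weights at least two, $H^0(L,d_0)=0$, and $\psi\in\Lambda^1\mathfrak t_3$ is not exact.*

Since $\mathfrak t_0=\mathfrak t_1=0$, the Eilenberg–Zilber theorem shows that $\mathfrak t_\bullet^{\otimes j}$ has no cohomology below cosimplicial degree $2j$. The same holds for its direct summand $\Lambda^j\mathfrak t_\bullet$, whose cohomology therefore lies in $L$-degrees at least $j-1$.

Fix a weight at least two, and let $L_1\subset L$ be the subcomplex with $j=1$. The filtration by $j$ is finite, so $L/L_1$ has no cohomology in degrees $\leq0$. Hence $H^0(L_1)\to H^0(L)$ is surjective and $H^1(L_1)\to H^1(L)$ is injective. The degree-zero part of $L_1$ is $\mathfrak t_2$, which vanishes in this weight. Both claims follow.

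*Step 2: We can choose representatives with $\bar\alpha'-\bar\alpha=\pm\psi+(\text{higher weight})$.*

Choose $\alpha:A_\infty\to\mathsf{CE}^\Phi$. Its weight-zero part is concentrated in arity two. Therefore, through weight $w$, the $A_\infty$-equations for $\alpha$ in $\mathsf{CE}^{\Phi'}$ fail only in arity three, by $\pm1\otimes\psi$.

Add $\pm\psi\otimes1$ to $\alpha(m_3)$. This corrects the arity-three equation. Through weight $w$, its only other effect is to change the arity-four equation by $\pm d_H\psi\otimes1=0$. We obtain a map to $\mathsf{CE}^{\Phi'}$ modulo weights greater than $w$, and it lifts to the required $\alpha'$ by acyclicity.

*Step 3: These representatives are not gauge equivalent.*

Suppose $g\cdot\bar\alpha=\bar\alpha'$ with $g\in\exp(L^0)$. All of $L^0$ has positive weight. Let $y$ be the lowest term of $\log g$, of weight $u$. If $u<w$, then $d_0y=0$. We claim that $y$ is then the lowest term of a degree-zero cocycle $\tilde y$ for the twisted differential $d_{\bar\alpha}$.

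If $u\geq2$, Step 1 gives $y=d_0x$, and we take $\tilde y=d_{\bar\alpha}x$.

If $u=1$, then $y$ is a multiple of $t_{12}\in\Lambda^1\mathfrak t_2$. Let $\theta$ be exterior multiplication by $c_n=\sum_{i<j}t_{ij}$ on $C(\mathfrak t_n)$. It anticommutes with $d_{CE}$ because $c_n$ is central. It is an operadic derivation because $c_{r+n-1}$ is the sum of the cabling of $c_r$ and the insertion of $c_n$. Applying $\theta$ to the Maurer–Cartan equation gives $d_{\bar\alpha}(\theta\bar\alpha)=0$, and the lowest term of $\theta\bar\alpha$ is $t_{12}$. This proves the claim.

The element $\exp(\tilde y)$ fixes $\bar\alpha$. Replacing $g$ by $g\exp(-\tilde y)$ raises $u$, so we may assume $u\geq w$. The weight-$w$ part of $g\cdot\bar\alpha=\bar\alpha'$ then says that $\psi$ is $d_0$-exact. This contradicts Step 1. ∎

**Corollary 6.** *The class $f_\Phi$ is the only $f\in\mathcal F$ with $f\circ a_\Phi=\iota$.*

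*Proof.* By (I), such an $f$ equals $f_{\Phi'}$ for some $\Phi'$. Proposition 4 gives $f\circ a_{\Phi'}=\iota=f\circ a_\Phi$. Since $f$ is invertible in the homotopy category, Proposition 5 gives $\Phi'=\Phi$. ∎

## 4. The cobar construction of a quantization

**Proposition 7.** *Let $Q$ be $\Phi$-compatible, and let $\mathfrak g$ be a positive dg Lie bialgebra in $\mathcal C_P$. There is an equivalence of $A_\infty$-algebras*
$$\Omega^+Q(\mathfrak g)\simeq a_\Phi^*\,\Lambda^+\mathfrak g.$$

The proof constructs a resolution $X$ of the unit Drinfeld–Yetter module on which $\mathsf K$ acts. Geometrically, $X$ is the de Rham complex of the formal homogeneous space $D/G$, where $D$ is the double. The complexes below are bounded in each arity, and we regard them as objects of $\mathcal C_P$ by totalization.

*Proof.* **Step 1: Coinduction.** Comodules over $\mathfrak g$ are comodules over its enveloping coalgebra $U^c(\mathfrak g)$, which is $S(\mathfrak g)$ as an object. For a $\mathfrak g$-module $W$, let $I(W)=U^c(\mathfrak g)\otimes W$ be the cofree comodule, with counit $\varepsilon:I(W)\to W$. It has a unique Drinfeld–Yetter structure making $\varepsilon$ equivariant, and
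$$\mathrm{Hom}_{\mathrm{DY}}(Y,I(W))=\mathrm{Hom}_{\mathfrak g}(Y,W).\tag{5}$$
This is coinduction from $\mathfrak g$ to the double; $I(\mathbf 1)$ is the dual Verma module of [EK2]. We recall the construction.

Identity (2) says that the action and the identity together form a comodule map $(\mathfrak g\otimes Y)\oplus Y\to Y$. The coaction on the first summand is
$$x\otimes y\longmapsto e_a\otimes(x\otimes e^ay)+[x,e_a]\otimes e^ay-x'\otimes(x''\otimes y),$$
which does not involve the action. For $Y=I(W)$, cofreeness therefore gives a unique map satisfying (2) and $\varepsilon(xy)=x\varepsilon(y)$. The failure of the module axiom is a comodule map $\Lambda^2\mathfrak g\otimes I(W)\to I(W)$ killed by $\varepsilon$, so it vanishes. For the same reason, the comodule map lifting an equivariant map $Y\to W$ is equivariant. This gives (5).

**Step 2: The $\mathsf K$-algebra $X$.** Give $\Lambda^p\mathfrak g$ the adjoint action. For $Y\in\mathrm{DY}$, set
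$$C^p(Y)=\mathrm{Hom}_{\mathfrak g}(Y,\Lambda^p\mathfrak g),\qquad(D\varphi)(y)=\partial\varphi(y)+e_a\wedge\varphi(e^ay).$$
The cocycle identity gives $\partial(x\xi)-x\,\partial\xi=x'\wedge x''\xi$. Together with (2), it gives
$$(D\varphi)(xy)-x(D\varphi)(y)=x'\wedge x''\varphi(y)-x'\wedge\varphi(x''y)=0.$$
So $D\varphi\in C^{p+1}(Y)$. By (1),
$$D^2\varphi(y)=\partial e_a\wedge\varphi(e^ay)+e_b\wedge e_a\wedge\varphi(e^ae^by)=0.$$

The operations $m$ and $b$ on $\Lambda\mathfrak g$ are equivariant, so they induce maps $C(Y)\otimes C(Z)\to C(Y\otimes Z)$. The differential $D$ is a derivation of $m$. For $\varphi\in C^p(Y)$ and $\chi\in C(Z)$, we claim that
$$D\,b(\varphi,\chi)+b(D\varphi,\chi)+(-1)^pb(\varphi,D\chi)=(\varphi\wedge\chi)\circ t.\tag{6}$$
The terms containing $\partial$ cancel, since $\partial$ is a derivation of the Schouten bracket. For the other terms, the Leibniz rule gives, for $x\in\mathfrak g$ and $\xi\in\Lambda^p\mathfrak g$,
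$$x\wedge b(\xi,\zeta)+b(x\wedge\xi,\zeta)=\xi\wedge(x\zeta),$$
$$x\wedge b(\xi,\zeta)+(-1)^pb(\xi,x\wedge\zeta)=(x\xi)\wedge\zeta.$$
Take $x=e_a$. Apply the first identity to $(\varphi(e^ay),\chi(z))$ and the second to $(\varphi(y),\chi(e^az))$, and add. By equivariance, the left side of (6) evaluated on $y\otimes z$ is
$$\varphi(e^ay)\wedge\chi(e_az)+\varphi(e_ay)\wedge\chi(e^az).$$
This proves (6).

By (5), $X^p=I(\Lambda^p\mathfrak g)$ represents $C^p$. The Yoneda lemma makes $X$ a complex in $\mathrm{DY}$, with a unit $\mathbf 1\to X$ and Gerstenhaber operations satisfying
$$[d,m]=0,\qquad[d,b]=m\circ t.$$
By (4), the $U$-linear extension of the graded map $\mathsf{Ger}\to\mathrm{End}_{\mathrm{DY}}(X)$ is a map of $\mathfrak t$-operads $\mathsf K\to\mathrm{End}_{\mathrm{DY}}(X)$. The unit $\mathbf 1\to X$ is a map of $\mathsf K$-algebras, where $b$ and $t$ act on $\mathbf 1$ by zero.

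**Step 3: Two properties of $X$.** First, $\mathbf 1\to X$ is a quasi-isomorphism. Indeed, on $X=U^c(\mathfrak g)\otimes\Lambda\mathfrak g$ we have
$$d(u\otimes\xi)=u\otimes\partial\xi+e^au\otimes e_a\wedge\xi.$$
Filter by the number of $\mathfrak g$-factors. The filtration is finite in each arity, and its associated graded is the Koszul complex $S(\mathfrak g)\otimes\Lambda\mathfrak g$, which resolves $\mathbf 1$.

Second, write $Y^{co}=\ker\pi^*$ for $Y\in\mathrm{DY}$. The counit $\varepsilon$ identifies $X^{co}$ with the dg Gerstenhaber algebra $\Lambda\mathfrak g$. Every $t_{ij}$ vanishes on $(X^{co})^{\otimes n}$. Hence $\mathsf K$ acts on $X^{co}$ through $\mathsf K_{\mathfrak t}=\mathsf{Ger}$.

**Step 4: Quantization.** Put $H=Q(\mathfrak g)$. The map $\alpha:A_\infty\to\mathsf K^\Phi$ makes $X$ an $A_\infty$-algebra in $\mathrm{DY}^\Phi$. Applying $F$ gives an $A_\infty$-algebra $FX$ in $H$-comodules. We need three facts.

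(a) *$J$ is the identity on $Y^{co}\otimes Z^{co}$.* A normally ordered term of positive width with no $\mathfrak g$-input begins with a coaction, so it vanishes there.

(b) *The $H$-coinvariants of $FY$ are $Y^{co}$.* The same argument gives $\rho(y)=1\otimes y$ for $y\in Y^{co}$. Conversely, the component of $\rho$ in $\mathfrak g\otimes Y$ has the form $-(1+N)\pi^*$, where $N$ is a universal endomorphism of $\mathfrak g\otimes Y$ of width at least two. Since $N^j$ has width at least $j+1$, the operator $1+N$ is invertible. So an $H$-coinvariant is killed by $\pi^*$.

(c) *Each $FX^p$ is a cofree $H$-comodule.* Consider the comodule map
$$(1\otimes\varepsilon)\rho:FX^p\to H\otimes\Lambda^p\mathfrak g.$$
A nonzero element of its kernel of lowest arity would be coinvariant. This is impossible by (b), because $\varepsilon$ is injective on $X^{co}$. Both sides have the same finite dimension in each arity, so the map is an isomorphism.

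By (a), (b) and Step 3, the coinvariants of $FX$ form an $A_\infty$-subalgebra isomorphic to $a_\Phi^*\Lambda\mathfrak g$. Also, $\mathbf 1\to FX$ is a strict $A_\infty$-quasi-isomorphism of comodules from the ordinary algebra $\mathbf 1$.

**Step 5: The zigzag.** For an $H$-comodule $Y$, let $\Omega(H;Y)$ be the normalized complex of the cosimplicial object $H^{\otimes\bullet}\otimes Y$. Componentwise multiplication in $H$ and the Alexander–Whitney map make $\Omega(H;-)$ a lax monoidal dg functor. It therefore preserves $A_\infty$-algebras. The algebra $\Omega(H;\mathbf 1)$ is the unital cobar construction, and the inclusion of the coinvariants of $Y$ into $\Omega(H;Y)$ is monoidal. We obtain strict $A_\infty$-morphisms
$$\Omega(H;\mathbf 1)\longrightarrow\Omega(H;FX)\longleftarrow a_\Phi^*\Lambda\mathfrak g.$$
The left map is a quasi-isomorphism by Step 3. The right map is a quasi-isomorphism by (c), since the cobar complex of a cofree comodule resolves its coinvariants. Taking positive arities proves the proposition. ∎

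## 5. Proofs of Theorems A and B

**Proof of Theorem A.** We prove that $\tau_Q=f_\Phi$ for every $\Phi$-compatible $Q$. By (II), this includes $\mathrm{EK}_\Phi$.

Take $V=\mathsf{Br}\in\mathcal C_{\mathsf{Br}}$ and $\mathfrak g=Q^{-1}(BV)$. Lift $a_\Phi$ to $\tilde a:A_\infty\to\mathsf{Ger}_\infty$. Bar–cobar rectification, Proposition 7 and Lemma 3 give
$$V_\iota\simeq\Omega^+BV\cong\Omega^+Q(\mathfrak g)\simeq a_\Phi^*\Lambda^+\mathfrak g\simeq V_{\tau_Q\circ\tilde a}.$$
By Lemma 1, $\tau_Q\circ a_\Phi=\iota$. By Corollary 6, $\tau_Q=f_\Phi$. ∎

**The variants in the literature.** The construction is presented in two other ways, and the proof covers both.

First, [T98] quantizes instead of dequantizing. Take $V=\mathsf{Ger}\in\mathcal C_{\mathsf{Ger}}$ and $\mathfrak h=\mathrm{Harr}(V)$. The bialgebra $Q(\mathfrak h)\cong T^c(V[1])$ defines a map $\kappa:B_\infty\to\mathsf{Ger}$, where $B_\infty$ governs dg bialgebra structures on $T^c(V[1])$. Tamarkin constructs an operad $\mathcal R\to B_\infty$ such that $\mathcal R\to\mathsf{Ger}$ is a quasi-isomorphism. His class $f\in\mathcal F$ is
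$$\mathsf{Ger}\xleftarrow{\ \sim\ }\mathcal R\to B_\infty\to\mathsf{Br}.$$
The components of the bar differential are among the generators of $\mathcal R$, so $A_\infty\to B_\infty$ factors through $\mathcal R$. Hence $f\circ\kappa|_{A_\infty}=\iota$. For $\Phi$-compatible $Q$, Proposition 7 and Lemma 3 give
$$V_{\kappa|_{A_\infty}}\simeq\Omega^+Q(\mathfrak h)\simeq a_\Phi^*\Lambda^+\mathfrak h\simeq V_{a_\Phi}.\tag{7}$$
Thus $f\circ a_\Phi=\iota$, and again $f=f_\Phi$.

Second, [T98] and [H] apply Etingof–Kazhdan theory to dual objects. That is, they use the transposed formulas $\mathfrak g\mapsto\mathrm{EK}_\Phi(\mathfrak g^*)^*$. Transpose the monoidal functor to $\mathrm{EK}_\Phi(\mathfrak g^*)$-modules supplied by (II). The result is a monoidal functor to left comodules, with leading coaction $-\pi^*$. Its source has associativity constraint $(\Phi^{\rm rev})^{-1}$, where $\mathrm{rev}$ reverses words. Since $\Phi$ is group-like, $(\Phi^{\rm rev})^{-1}=\overline\Phi$. The transposed functor is therefore $\overline\Phi$-compatible and gives $f_{\overline\Phi}$. For an even associator this is $f_\Phi$.

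**Proof of Theorem B.** Let $\nu:\mathsf{Ger}_\infty\to\mathsf{Br}$ be the representative of $f_{\Phi_{AT}}$ in (III). Let $\tau$ be Tamarkin's original map for $\Phi_{AT}$, in any of the forms above. By Theorem A and Lemma 1, there is an $\infty$-morphism
$$\nu^*D_{\rm poly}\rightsquigarrow\tau^*D_{\rm poly}$$
with identity linear term and components in $\mathsf{Br}$.

Its arity-$n$ $L_\infty$-component has degree $2-2n$, whereas $\mathsf{Br}(n)$ vanishes below degree $1-n$. So its $L_\infty$-part is the identity. Composing it with Willwacher's extension gives a $\mathsf{Ger}_\infty$-morphism $T_{\rm poly}\rightsquigarrow\tau^*D_{\rm poly}$ whose $L_\infty$-part is exactly Kontsevich's morphism. By the uniqueness statement in (III), that morphism is homotopic to $\mathcal U(\tau)$. ∎

## 6. Proof of Theorem C

Keep $V=\mathsf{Ger}$ and $\mathfrak h=\mathrm{Harr}(V)$. This one Lie bialgebra detects all universal formulas. The idea of testing on such objects goes back to [T07].

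**Lemma 8.** *Evaluation is a bijection from universal formulas $\mathfrak g^{\otimes p}\to\mathfrak g^{\otimes q}$ to morphisms $\mathfrak h^{\otimes p}\to\mathfrak h^{\otimes q}$ in $\mathcal C_{\mathsf{Ger}}$.*

*Proof.* Let $W$ be the symmetric sequence $k[1]$ in arity one, and let $\mathfrak l$ be the free Lie algebra on $W$. Then $V=\Lambda^+\mathfrak l$ is a free commutative algebra, so $\mathfrak l\subset\mathfrak h$ is a quasi-isomorphism of complexes. The complex $\mathfrak h^{\otimes q}(N)$ lies in degrees at least $-N$. Its cocycles of degree $-N$ are therefore exactly $\mathfrak l^{\otimes q}(N)$.

As a graded right module, $\mathfrak h^{\otimes p}$ is free on $(\mathsf{Lie}^cW)^{\otimes p}$. A generator of arity $N$ has degree $-N$, and its differential lies in the submodule generated in lower arities. Hence a morphism that vanishes in arities below $N$ restricts on the arity-$N$ generators to an element of
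$$\mathrm{Hom}_{S_N}\bigl((\mathsf{Lie}^cW)^{\otimes p}(N),\ \mathfrak l^{\otimes q}(N)\bigr).\tag{8}$$

A formula of width $N$ vanishes in lower arities. On the arity-$N$ generators it acts by iterated cobrackets into $W^{\otimes N}$, followed by iterated brackets into $\mathfrak l^{\otimes q}$. The perfect pairing between $\mathsf{Lie}$ and $\mathsf{Lie}^c$ shows that this identifies (3) with (8). Induction on $N$ gives injectivity and surjectivity. ∎

**Proof of Theorem C.** Surjectivity follows from Theorem A and (I).

For injectivity, let $Q,Q'$ be quantization functors and put $\Gamma=Q^{-1}Q'$. By Lemma 2, $\Gamma$ is given by universal formulas and preserves primitives and cofreeness. So $\Gamma(\mathfrak h)\cong\mathsf{Lie}^c(V[1])$ defines a map
$$\gamma:\mathsf{Ger}_\infty\to\mathsf{Ger},$$
which is standard in arity two. For any positive Gerstenhaber algebra $A$ in any $\mathcal C_P$, the Lie bialgebra $\Gamma(\mathrm{Harr}A)$ corresponds to $\gamma^*A$. This follows by applying the symmetric monoidal functor $-\circ_{\mathsf{Ger}}A$.

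Now let $V'=\mathsf{Br}\in\mathcal C_{\mathsf{Br}}$ and $\mathfrak g'=Q'^{-1}(BV')$, so that $\Gamma\mathfrak g'\cong Q^{-1}(BV')$. Apply $\Gamma$ to the map $\eta:\mathfrak g'\to\mathrm{Harr}(\Lambda^+\mathfrak g')$ of Lemma 3. This does not change the map on primitives, so we obtain an $\infty$-quasi-isomorphism
$$V'_{\tau_Q}\rightsquigarrow\gamma^*\Lambda^+\mathfrak g'.$$
Lemma 3 also gives $\Lambda^+\mathfrak g'\simeq V'_{\tau_{Q'}}$. By Lemma 1,
$$\tau_Q=\tau_{Q'}\circ\gamma.$$

Suppose $\tau_Q=\tau_{Q'}$. Then $\gamma$ is homotopic to the standard projection, so Lemma 1 gives an $\infty$-isomorphism $V_\gamma\rightsquigarrow V$. Its component on $p$ Lie words with $n$ letters in total is an element of $\mathsf{Ger}(n)$ of degree $2-n-p$. Since $\mathsf{Ger}(n)$ vanishes below degree $1-n$, only $p=1$ occurs. The $\infty$-isomorphism is thus an isomorphism of dg Lie bialgebras $\Gamma\mathfrak h\cong\mathfrak h$.

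Applying $Q$ gives $Q'(\mathfrak h)\cong Q(\mathfrak h)$. By Lemma 8, this isomorphism and its inverse are given by universal formulas, and the identities they satisfy hold universally. Hence $Q\cong Q'$. Theorem A now identifies the inverse bijection as $f_\Phi\mapsto\mathrm{EK}_\Phi$.

Finally, suppose $Q\cong\mathrm{EK}_\Phi$ and $Q'\cong\mathrm{EK}_{\Phi'}$ are universally isomorphic as coalgebras. Then $\Omega^+Q(\mathfrak h)\cong\Omega^+Q'(\mathfrak h)$, so (7) gives $V_{a_\Phi}\simeq V_{a_{\Phi'}}$. Lemma 1 and Proposition 5 give $\Phi=\Phi'$, and hence $Q\cong Q'$. ∎
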